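\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dlow}{\underline{d}}

\begin{document}

\title[The common frequent universality criterion]{A short proof of the common frequent universality criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the criterion of Charpentier, Ernst, Mestiri and Mouze for countably many sequences of operators between $F$-spaces to have a common frequently universal vector. The times are shared out among the operators before any estimate is made, and the approximation then follows from a single inequality. The argument also shows that the hypotheses need not hold uniformly over the family. As applications, we recover the description of the families of multiples of the backward shift with a common frequently hypercyclic vector, and we remove a compactness assumption from an example on weighted shifts.
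\end{abstract}

\maketitle

\section{Introduction}

Write $\N=\{0,1,2,\ldots\}$, and let $X$ and $Y$ be $F$-spaces, that is, complete metrizable topological vector spaces. A vector $x\in X$ is \emph{frequently universal} for a sequence $(T_n)_{n\in\N}$ of continuous linear maps from $X$ to $Y$ if, whenever $U\subset Y$ is open and non-empty, the set $E=\{n\in\N:\,T_nx\in U\}$ has positive \emph{lower density}
\[
\dlow(E)=\liminf_{t\to\infty}\frac{\operatorname{card}(E\cap[0,t])}{t}.
\]
When the $T_n$ are the powers of one operator $T$, such vectors are called \emph{frequently hypercyclic}, and they form the set $FHC(T)$. The notion is due to Bayart and Grivaux \cite{BG}, whose sufficient condition for $FHC(T)\neq\emptyset$ was extended to sequences of operators by Bonilla and Grosse-Erdmann \cite{BGE}. General background can be found in \cite{BM}.

Since $FHC(T)$ is meager \cite{BR}, Baire's theorem does not show that even two such sets meet. Charpentier, Ernst, Mestiri and Mouze \cite[Theorem 1.4]{CEMM} found a constructive criterion for countably many sequences to share a frequently universal vector. Their proof starts from two auxiliary sequences and a doubly indexed family of thresholds subject to eight estimates. It then builds sets of integers adapted to these thresholds, and bounds the interaction between different operators by cutting it into six sums. More recently, Mouze and Munnier \cite{MM} gave a probabilistic construction in the case of weighted shifts on $\ell^p$, and Costa, Ernst, Mestiri and Mouze \cite{CoEMM} obtained a criterion aimed at uncountable families. We are not aware of a simplification of the original argument in its full generality.

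\begin{quest}\label{Q}
Can the criterion for countable families be proved with no more work than the criterion for a single sequence?
\end{quest}

We answer this positively, and the proof gives slightly more than the original statement.

\begin{thm}\label{main}
Let $X$ and $Y$ be $F$-spaces, with $Y$ separable, let $I$ be a non-empty finite or countable set, and let $T_{i,n}:X\to Y$, $i\in I$, $n\in\N$, be continuous linear maps. Let $Y_0$ be dense in $Y$, let $S_{i,n}:Y_0\to X$ be arbitrary maps, and let $c>1$. Suppose that, for each $y\in Y_0$, each $i\in I$ and each $j\in I\setminus\{i\}$, the series
\begin{enumerate}
\item $\sum_{0\leq k\leq m}T_{i,m}S_{i,m-k}y$,
\item $\sum_{k\geq 0}T_{i,m}S_{i,m+k}y$,
\item $\sum_{k\geq (c-1)m}T_{i,m}S_{j,m+k}y$,
\item $\sum_{\frac{c-1}{c}m\leq k\leq m}T_{i,m}S_{j,m-k}y$
\end{enumerate}
converge unconditionally, uniformly in $m\in\N$ (the last two conditions being void if $I$ is a singleton). Suppose also that, for each $y\in Y_0$ and each $i\in I$,
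\begin{enumerate}
\setcounter{enumi}{4}
\item $\sum_{n\geq0}S_{i,n}y$ converges unconditionally;
\item $T_{i,n}S_{i,n}y\to y$ as $n\to\infty$.
\end{enumerate}
Then some $x\in X$ is frequently universal for all the sequences $(T_{i,n})_{n\in\N}$, $i\in I$.
\end{thm}

In \cite[Theorem 1.4]{CEMM} the same six conditions are required to hold uniformly in $i$ and $j$ as well, so that result is contained in Theorem \ref{main}.

The simplification has two sources. First, we reverse the order of the construction. Each pair $(i,y)$ receives its sets of times at the outset, by a formula involving only $c$. On these sets the whole family becomes one sequence of operators, and (1)--(4) become one decay property. Secondly, we estimate the orbit only at large times, which is all that lower density sees. The sets drift apart, so the contribution of any finite number of other pairs tends to zero by itself. Each target vector can therefore be given its threshold without regard to the other target vectors or to the other thresholds. No auxiliary sequences are needed, no sets have to be fitted to a system of thresholds, and the whole error estimate is the inequality \eqref{error}.

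Several ingredients come from earlier work. The vector is a series of the kind used in \cite{BG,BGE,CEMM}, and separating earlier from later targets is classical, see \cite[Theorem 6.18]{BM}. Arithmetic progressions inside geometrically growing intervals were used by Bayart and Ruzsa \cite{BR} and in \cite[Lemma 2.2]{CEMM}. In their construction for weighted shifts, Mouze and Munnier \cite{MM} allot such intervals by the $2$-adic valuation of the exponent, as we do, and also let the cross terms vanish at infinity. Sets which drift apart appear in \cite[Section 5]{BCP}, and return times are found inside prescribed sets, for one operator, in \cite[Section 2]{BGMM}.

Theorem \ref{main} is proved in Paragraph \ref{sec-proof}, which relies on no outside result. The rest of Section \ref{sec2} contains two applications. In Section \ref{sec3} we point out the uniformity over the family which cannot be dropped.

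\section{Frequently universal vectors for countable families}\label{sec2}

\subsection{The criterion}\label{sec-proof}

On both $X$ and $Y$ we write $\Vert\cdot\Vert$ for the distance to $0$ in a complete translation-invariant metric defining the topology. This function is continuous and subadditive. The hypotheses of Theorem \ref{main} are understood as in \cite{BGE,CEMM}.

\begin{defi}
Series $\sum_{k\in K_m}v_{m,k}$, with $K_m\subset\N$, \emph{converge unconditionally, uniformly in $m$}, if
\[
\sup\Big\{\Big\Vert\sum_{k\in F}v_{m,k}\Big\Vert:\ m\in\N,\ F\subset K_m\cap[t,\infty)\text{ finite}\Big\}\longrightarrow0\quad\text{as }t\to\infty.
\]
For a single series this is ordinary unconditional convergence, and by completeness every subseries then converges.
\end{defi}

The sets of times are the following.

\begin{lemma}\label{sets}
Let $a\geq2$. For each integer $p\geq1$, put
\[
A_p=\{n\geq1:\ \lfloor\log_a n\rfloor\text{ is an odd multiple of }2^p\}.
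\]
\begin{enumerate}[(a)]
\item If $m\in A_p$, $n\in A_q$ and $p\neq q$, then $n\geq am$ or $n\leq m/a$. In particular the sets $A_p$ are pairwise disjoint, and $|n-m|\geq\frac12\max(m,n)$.
\item For all integers $p,N\geq1$, the set $A_p\cap N\N$ has positive lower density.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The integers $\lfloor\log_a m\rfloor$ and $\lfloor\log_a n\rfloor$ are even and distinct, so $|\log_a n-\log_a m|>1$.

(b) For every large $t$ there is an odd multiple $u$ of $2^p$ with $a^{u+1}\leq t<a^{u+1+2^{p+1}}$. The interval $[a^u,a^{u+1})$ contains at least $a^u/N-1$ multiples of $N$, and they all lie in $A_p\cap[0,t]$. Hence $\dlow(A_p\cap N\N)\geq a^{-1-2^{p+1}}/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $Y$ is separable and metrizable, we may take $Y_0$ countable. Let $(i_p,y_p)_{p\geq1}$ list each element of $I\times Y_0$ infinitely often. Take the sets $A_p$ of Lemma \ref{sets} with $a=\max(c,2)$, and put
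\[
T_n=T_{i_p,n}\quad\text{and}\quad x_n=S_{i_p,n}y_p\qquad\text{for }n\in A_p.
\]
For $p,q\geq1$ and $t>0$, let
\[
\delta_{p,q}(t)=\sup\Big\{\Big\Vert\sum_{n\in F}T_mx_n\Big\Vert:\ m\in A_p,\ F\subset A_q\setminus(m-t,m+t)\text{ finite}\Big\}\in[0,\infty].
\]
For fixed $p$ and $q$ we have
\begin{equation}\label{decay}
\delta_{p,q}(t)\longrightarrow0\quad\text{as }t\to\infty.
\end{equation}
Indeed, split the sum into its terms with $n=m-k$ and those with $n=m+k$, where $k\geq t$. If $i_p=i_q$, the two parts are finite subsums of (1) and (2), with $i=i_p$ and $y=y_q$. If $i_p\neq i_q$, then $p\neq q$, so $n\leq m/c$ or $n\geq cm$ by Lemma \ref{sets}(a). The two parts are then finite subsums of (4) and (3), with $j=i_q$.

By \eqref{decay} and (5), for each $q\geq 1$ there is an integer $N_q\geq1$ such that
\[
\max_{p\leq q}\delta_{p,q}(N_q)\leq2^{-q}
\quad\text{and}\quad
\Big\Vert\sum_{n\in F}x_n\Big\Vert\leq2^{-q}\ \text{ for all finite }F\subset A_q\cap[N_q,\infty).
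\]
Define
\[
E_q=A_q\cap 2N_q\N\qquad\text{and}\qquad x=\sum_{q\geq1}\sum_{n\in E_q}x_n.
\]
The $q$-th inner series converges by (5), and its sum has norm at most $2^{-q}$ because $\min E_q\geq2N_q$. So $x$ is well defined.

Fix $p$, and let $m\in E_p$ and $n\in E_q\setminus\{m\}$. If $q=p$, then $|n-m|\geq 2N_q$. If $q\neq p$, then $|n-m|\geq\frac12\max(m,n)\geq\max(m/2,N_q)$ by Lemma \ref{sets}(a). We use the bound $|n-m|\geq m/2$ when $q<p$ and the bound $|n-m|\geq N_q$ when $q\geq p$. Since $T_m$ is linear and continuous, this gives
\begin{equation}\label{error}
\Vert T_mx-T_mx_m\Vert
\leq\sum_{q\geq1}\Big\Vert\sum_{n\in E_q\setminus\{m\}}T_mx_n\Big\Vert
\leq\sum_{q<p}\delta_{p,q}(m/2)+\sum_{q\geq p}2^{-q}.
\end{equation}
As $m\to\infty$ in $E_p$, the finite sum over $q<p$ tends to $0$ by \eqref{decay}, and $T_mx_m\to y_p$ by (6). Therefore
\[
\limsup_{m\to\infty,\ m\in E_p}\Vert T_{i_p,m}x-y_p\Vert\leq2^{1-p}.
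\]

Now let $i\in I$, $y\in Y_0$ and $\varepsilon>0$. Choose $p$ with $(i_p,y_p)=(i,y)$ and $2^{1-p}<\varepsilon$. The set $\{m:\,\Vert T_{i,m}x-y\Vert<\varepsilon\}$ contains all but finitely many elements of $E_p$, so it has positive lower density by Lemma \ref{sets}(b). As $Y_0$ is dense, $x$ is frequently universal for $(T_{i,n})_{n\in\N}$.
\end{proof}

\subsection{Multiples of the backward shift}

Let $B(v_0,v_1,\ldots)=(v_1,v_2,\ldots)$ act on the complex space $\ell^2(\N)$, and let $c_{00}$ be the space of finitely supported sequences. For completeness we derive the main application given in \cite{CEMM}. The necessity part condenses the arguments of \cite[Theorem 4.5]{BG} and \cite[Proposition 2.5]{CEMM}.

\begin{coro}[\cite{CEMM}]\label{shift}
Let $\Lambda\subset\C$ be non-empty. The operators $\lambda B$, $\lambda\in\Lambda$, have a common frequently hypercyclic vector exactly when the moduli $|\lambda|$, $\lambda\in\Lambda$, form an at most countable subset of some interval $[\alpha,\beta]$ with $1<\alpha\leq\beta<\infty$.
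\end{coro}

\begin{proof}
By \cite[Theorem 6.28]{BM}, $FHC(\omega T)=FHC(T)$ for every operator $T$ on a separable complex Banach space and every $\omega\in\C$ with $|\omega|=1$. So we may suppose $\Lambda\subset[0,\infty)$.

Assume that $\Lambda\subset[\alpha,\beta]$ is at most countable, and choose $c>1$ with $\beta<\alpha^{c-1}$. Take $Y_0=c_{00}$, $T_{\lambda,n}=(\lambda B)^n$ and $S_{\lambda,n}=\lambda^{-n}S^n$, where $S$ is the forward shift. Condition (6) is clear. The terms of (1) and (4) are multiples of $B^ky$, which vanishes for large $k$. Next,
\[
\Vert T_{\lambda,m}S_{\mu,m+k}y\Vert=(\lambda/\mu)^m\mu^{-k}\Vert y\Vert.
\]
With $\lambda=\mu$ this gives (2) and (5). For $k\geq(c-1)m$ it is at most $(\beta^{1/(c-1)}/\alpha)^k\Vert y\Vert$, which gives (3). So Theorem \ref{main} applies.

Conversely, let $x$ be a common frequently hypercyclic vector. Its orbits are unbounded, so $\Lambda\subset(1,\infty)$. Each set $R_\lambda=\{n:\,1<\lambda^n\Vert B^nx\Vert<2\}$, $\lambda\in\Lambda$, has positive lower density. Let $\lambda<\mu$ belong to $\Lambda$, and put $\theta=\log\lambda/\log\mu<1$ and $C=\log2/\log\mu$. If $m\in R_\lambda$, $n\in R_\mu$ and $n\leq m$, then $\lambda^{-m}<\Vert B^mx\Vert\leq\Vert B^nx\Vert<2\mu^{-n}$, whence
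\begin{equation}\label{gap}
n<\theta m+C.
\end{equation}
Taking $n=m$ shows that $R_\lambda\cap R_\mu$ is finite. Thus $\sum_{\lambda\in\Lambda}\dlow(R_\lambda)\leq1$, and $\Lambda$ is at most countable. By \eqref{gap} again, $R_\mu$ misses $[\theta m+C,m]$ for every $m\in R_\lambda$, and $R_\lambda$ misses $[n,(n-C)/\theta]$ for every $n\in R_\mu$. So both sets have lower density at most $\theta$. Fixing $\lambda_0\in\Lambda$ and putting $d=\dlow(R_{\lambda_0})>0$, we conclude that $\Lambda\subset[\lambda_0^{d},\lambda_0^{1/d}]$.
\end{proof}

\subsection{A family of weighted shifts}

The next statement is given in \cite[Example 2.19]{CEMM} for relatively compact sets of parameters. Since Theorem \ref{main} asks for no uniformity in $i$ and $j$, that restriction can be lifted.

\begin{ex}
Let $1\leq r<\infty$, let $(e_n)_{n\in\N}$ be the canonical basis of $\ell^r(\N)$, and define $B_\lambda e_0=0$ and $B_\lambda e_n=(1+\lambda/n)e_{n-1}$ for $n\geq1$. Then $\bigcap_{\lambda\in\Lambda}FHC(B_\lambda)\neq\emptyset$ for every non-empty countable set $\Lambda\subset(1/r,\infty)$.

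To see this, put $W_n(\lambda)=\prod_{s=1}^n(1+\lambda/s)$. For fixed $\lambda$, the ratio $W_n(\lambda)/(n+1)^\lambda$ stays between two positive constants. Take $Y_0=c_{00}$, $c=2$ and $T_{\lambda,n}=B_\lambda^n$, and define linear maps $S_{\lambda,n}$ by $S_{\lambda,n}e_l=W_l(\lambda)W_{l+n}(\lambda)^{-1}e_{l+n}$. It suffices to check the hypotheses for $y=e_l$. Condition (6) is clear, and the terms of (1) and (4) vanish for $k>l$. Finally,
\[
T_{\lambda,m}S_{\mu,m+k}e_l=\frac{W_l(\mu)}{W_{l+m+k}(\mu)}\cdot\frac{W_{l+m+k}(\lambda)}{W_{l+k}(\lambda)}\,e_{l+k}.
\]
If $\lambda=\mu$, or if $k\geq m$, this coefficient is at most $C(k+1)^{-\mu}$, with $C$ depending only on $\lambda$, $\mu$ and $l$. Since $\mu r>1$, conditions (2) and (3) follow, and (5) is the case $m=0$ of (2).
\end{ex}

\section{Remark: which uniformity is needed?}\label{sec3}

In Theorem \ref{main} the rates of convergence may depend on $i$ and $j$ in any way, but the constant $c$ may not. Consider the operators $\lambda B$ with $\lambda\in\{2,3,4,\ldots\}$. By the first half of the proof of Corollary \ref{shift}, conditions (1)--(6) hold with a constant $c$ depending on the pair of operators. By the second half, this family has no common frequently hypercyclic vector.

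\end{document}
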